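\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\mathbf s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\lie}{\mathfrak}
\newcommand{\tw}{\tilde w}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ord}{ord}

\title[Two-step Schubert varieties and PBW-graded Demazure modules]{Two-step Schubert varieties: Chain polytopes, PBW-degenerated Demazure modules, and Nagata's sixteen points}
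\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a poset and a polytope to every Schubert variety in a two-step flag variety of type $A$. The lattice points of the polytope index a monomial basis of the PBW-graded Demazure module, for every Weyl group element and every highest weight involving at most two fundamental weights. We find a Gr\"obner basis of the relations and embed the graded Demazure module into the graded simple module. The Schubert variety degenerates flatly to its abelianization, and further to a normal toric variety.

The number two is optimal. We give a Weyl group element and three fundamental weights for which no rational polytope indexes monomial bases, and for which the PBW-graded coordinate ring is not finitely generated.
\end{abstract}
\maketitle

\section*{Introduction}
Monomial bases compatible with the PBW filtration are a source of toric degenerations of flag varieties \cite{FFL11,FFL17}. Biswal and Fourier \cite{BF15} found such bases, indexed by chain polytopes, for all Schubert varieties in a Grassmannian. They expected a similar connection for arbitrary Demazure modules. We show that their theorem extends to two-step flag varieties, and no further.

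Fix $0<d_1<d_2\le n$ and $w\in S_n$. Give $w(i)$ the colour $0$, $1$ or $2$ according as $i\le d_1$, $d_1<i\le d_2$ or $d_2<i$, and write $c(p)$ for the colour of $p$. Consider the set of cells
\[
R_w=\{(p,q)\mid p>q,\ c(p)<c(q)\}.
\]
We list the rows $p$ as follows: colour $0$ increasing, then colour $1$ decreasing. We list the columns $q$ as follows: colour $1$ decreasing, then colour $2$ increasing. The product of these two orders makes $R_w$ a poset. For $\lambda=m_1\omega_{d_1}+m_2\omega_{d_2}$, the polytope $\cC_w(\lambda)\subset\R_{\ge0}^{R_w}$ is defined by bounding the sum of the coordinates along a chain by
\begin{itemize}
\item $m_1$, if all columns of the chain have colour $1$;
\item $m_2$, if all rows of the chain have colour $1$;
\item $m_1+m_2$, if each of its rows of colour $0$ is a larger number than each of its columns of colour $2$.
\end{itemize}
Other chains impose no condition.

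Let $V_w(\lambda)=U(\lie n^+).v_{w\lambda}$ be the Demazure module for $\lie{sl}_n$, and let $V_w(\lambda)^a$ be the graded module associated with its PBW filtration. The cell $(p,q)$ labels a root vector $e_{pq}\in\lie n^+$, and we put $e^\bs=\prod e_{pq}^{s_{pq}}$. Our first main result is the following.

\begin{theorem*}
Let $w\in S_n$ be arbitrary, and let $\lambda,\mu$ be non-negative integral combinations of $\omega_{d_1}$ and $\omega_{d_2}$.
\begin{enumerate}
\item The vectors $e^\bs.v_{w\lambda}$, with $\bs$ a lattice point of $\cC_w(\lambda)$, form a basis of $V_w(\lambda)^a$.
\item The annihilator of $v_{w\lambda}\in V_w(\lambda)^a$ has a Gr\"obner basis of explicit permanents.
\item The natural maps $V_w(\lambda)^a\to V(\lambda)^a$ and $V_w(\lambda+\mu)^a\to V_w(\lambda)^a\otimes V_w(\mu)^a$ are injective.
\end{enumerate}
\end{theorem*}

For $d_2=n$ and $m_2=0$, the polytope is the dilated chain polytope of \cite{BF15}.

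\begin{example*}
Let $w=25314$ and $\lambda=m_1\omega_2+m_2\omega_3$. The rows are $2,5,3$ and the columns are $3,1,4$. The inequalities are $s_{53}\le m_1$, $s_{31}\le m_2$ and
\[
s_{53}+s_{51}+s_{54},\quad s_{53}+s_{51}+s_{31},\quad s_{21}+s_{51}+s_{31}\quad\le\quad m_1+m_2 .
\]
The chain $(2,1),(5,1),(5,4)$ gives no inequality, since $2<4$. For $m_1=m_2=1$ there are $34=\dim V_w(\omega_2+\omega_3)$ lattice points.
\end{example*}

Earlier results for more than one fundamental weight restrict the Weyl group element. They cover the longest element \cite{FFL11}, the triangular elements, which avoid $4231$ and $2413$ \cite{Fou16}, and reflections \cite{Kam20}; see \cite{BFK22} for type $C$. No permutation in the coset of the example is triangular. In the other direction, Makhlin \cite{Mak19} found, with computer assistance, that the embeddings in (3) can fail for $\lie{sl}_6$ and more general weights. This left open whether polytopes with weaker properties exist for all $w$ and $\lambda$. Our second main result says that they do not.

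\begin{theorem*}
There is $w\in S_{90}$ such that the following holds for every $\lambda=m_1\omega_{16}+m_2\omega_{61}+m_3\omega_{77}$ with $m_1,m_2,m_3>0$.
\begin{enumerate}
\item There is no rational polytope $\cC$ such that, for all $m\ge1$, the lattice points of $m\cC$ index a monomial basis of $V_w(m\lambda)^a$.
\item The algebra $\bigoplus_{m\ge0}(V_w(m\lambda)^a)^*$ is not finitely generated.
\end{enumerate}
\end{theorem*}

The bases in (1) are not assumed to come from a monomial order. The two theorems have the following geometric consequence.

\begin{corollary*}
Every Schubert variety in a two-step flag variety degenerates flatly to its PBW degeneration, which is projectively normal and arithmetically Cohen--Macaulay, and further to the toric variety of $\cC_w(\lambda)$. There is a Schubert variety in a three-step flag variety whose Demazure module is not favourable for any ample weight.
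\end{corollary*}

One property of the Grassmannian case is lost. The polytope $\cC_w(\lambda)$ need not be a lattice polytope (Remark~\ref{rem:pentagon}), so for two fundamental weights we obtain favourable modules only after replacing $\lambda$ by a multiple. We make no claim that $n=90$ is minimal.

Several ideas are borrowed. Our order on rows and columns is suggested by fillings of stack polyominoes \cite{Rub11}, and the count in Proposition~\ref{prop:ferrers} is a form of Krattenthaler's bijections \cite{Kra06}. Admitting only some chains is in the spirit of the Dyck paths of \cite{Fou16}. Doubling the colour $1$ in Section~\ref{sec:indep} adapts a device of Cerulli Irelli and Lanini \cite{CL15}. The second theorem rests on the plane curves behind Nagata's counterexample to Hilbert's fourteenth problem \cite{Nag59}.

\section{Posets and polytopes}

\subsection{Colours and cells}
Let $0<d_1<\dots<d_r\le n$ and $w\in S_n$. We put
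\[
D_k=\{w(1),\dots,w(d_k)\},\qquad c(p)=\#\{k\mid p\notin D_k\},
\]
and define $R_w$ as in the introduction. The \emph{colour word} $c(n)\cdots c(2)c(1)$ determines the sets $D_k$, and any word with the right multiplicities occurs. We write $x[I,J]$ for the submatrix of $x$ with rows $I$ and columns $J$.

\subsection{Chain polytopes}
For the rest of this section $r=2$, and rows and columns are listed as in the introduction. We write $(p,q)\preceq(p',q')$ if $p$ comes weakly before $p'$ and $q$ comes weakly before $q'$. For $0\le t\le n$ consider the rectangle
\[
F_t=\{p\mid c(p)=1,\text{ or }c(p)=0\text{ and }p>t\}\times\{q\mid c(q)=1,\text{ or }c(q)=2\text{ and }q\le t\}.
\]
In passing from $F_{t-1}$ to $F_t$ one deletes the first row, appends a last column, or does nothing. Let $F=\bigcup_tF_t$, and let $F^{11}$ be the set of cells whose row and column both have colour $1$. Then $R_w\subset F\setminus F^{11}$.

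For $\lambda=m_1\omega_{d_1}+m_2\omega_{d_2}$ put $b_0=m_1$, $b_n=m_2$, and $b_t=m_1+m_2$ for $0<t<n$. Let $S_F(\lambda)$ be the set of $\bs\in\Z_{\ge0}^F$ whose sum along any chain in $F_t$ is at most $b_t$, for all $t$. The set $S_w(\lambda)$ of lattice points of $\cC_w(\lambda)$ consists of those $\bs\in S_F(\lambda)$ that are supported on $R_w$.

\begin{remark}\label{rem:pentagon}
Let $n=11$. Give $1,2,3,5,7$ the colour $2$, give $4,6,8,9,10$ the colour $0$, and give $11$ the colour $1$. Consider the face of $\cC_w(\lambda)$ supported on $(4,1),(6,3),(8,5),(10,7),(9,2)$. Its inequalities bound the sum of two cyclically consecutive coordinates by $m_1+m_2$. So it has a vertex with all five coordinates equal to $(m_1+m_2)/2$.
\end{remark}

\subsection{Permanents and fillings}
Let $\C[e_{pq}]$ act on $\C[x_{pq}]$, for $(p,q)\in F$, by $e_{pq}=\partial/\partial x_{pq}$. We order monomials first by total degree. In a fixed degree, a monomial is larger if its degree in the variables of $F^{11}$ is \emph{smaller}. Remaining ties are broken lexicographically, reading the cells row by row. On $R_w$ this is a homogeneous lexicographic order.

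For a homogeneous ideal $I\subset\C[e_{pq}]$, let $I^\perp$ be the space of polynomials killed by $I$. Call $\bs$ \emph{standard} if $e^\bs$ is not the largest monomial of an element of $I$. The smallest monomial of a homogeneous element of $I^\perp$ is standard, since otherwise that element would pair non-trivially with $I$. Comparing dimensions in each degree gives
\begin{equation}\label{eq:dual}
\bs\text{ is standard}\iff x^\bs\text{ is the smallest monomial of a homogeneous element of }I^\perp .
\end{equation}

\begin{lemma}\label{lem:per}
Let $(p_1,q_1)\preceq\dots\preceq(p_k,q_k)$ be cells of $F_t$. The permanent $\per(e_{p_iq_j})$ is a linear combination of powers $(\sum_{p,q}\xi_p\eta_qe_{pq})^k$, with $p$ running over the $p_i$ and $q$ over the $q_j$. Its largest monomial is $\prod_ie_{p_iq_i}$.
\end{lemma}
\begin{proof}
The coefficient of $\prod_i\xi_{p_i}\eta_{q_i}$ in the power is a positive multiple of the permanent. Any monomial other than $\prod_ie_{p_iq_i}$ has a factor $e_{pq'}e_{p'q}$ with $p$ strictly before $p'$ and $q$ strictly before $q'$. Replace this factor by $e_{pq}e_{p'q'}$. The degree in $F^{11}$ does not go up, because the rows of colour $1$ come last and the columns of colour $1$ come first. The monomial goes up lexicographically. Hence it becomes larger.
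\end{proof}

Let $K_F(\lambda)\subset\C[x_{pq}]$ consist of the polynomials which, for each $t$, have degree at most $b_t$ on every line whose direction is a rank one matrix supported on $F_t$.

\begin{proposition}\label{prop:ferrers}
For every $\bs\in S_F(\lambda)$, the monomial $x^\bs$ is the smallest monomial of a homogeneous element of $K_F(\lambda)$.
\end{proposition}
\begin{proof}
We have $K_F(\lambda)=I^\perp$, where $I$ is generated by the powers $(\sum_{(p,q)\in F_t}\xi_p\eta_qe_{pq})^{b_t+1}$. By Lemma~\ref{lem:per} all standard exponents lie in $S_F(\lambda)$. By \eqref{eq:dual} it suffices to show that $\dim K_F(\lambda)\ge|S_F(\lambda)|$.

Define rectangles $Y_0,\dots,Y_M$ as follows. Start with all rows and no columns, and append the columns of colour $1$ one at a time to reach $F_0$. Then run through the distinct $F_t$, and finally delete the remaining rows one at a time. Each step appends a last column or deletes the first row.

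A \emph{path} is a sequence of partitions $\nu^0=\emptyset,\nu^1,\dots,\nu^M=\emptyset$, where $\nu^i$ has at most as many parts as $Y_i$ has rows. We require that a horizontal strip is added when a column is appended, and removed when a row is deleted. The path is \emph{bounded} if $\nu^i_1\le b_t$ whenever $Y_i=F_t$. We compare both numbers with the number of bounded paths.

Let $W_i$ be the ring of polynomials in the cells of $F$ that lie in the columns of $Y_i$. The general linear group of the rows of $Y_i$ acts on $W_i$ through the variables of $Y_i$. Appending a column tensors $W_i$ with the symmetric algebra of the standard module. Deleting a row restricts the group. By the Pieri rule and the branching rule, $W_i$ decomposes inductively into simple modules $W(\nu^0,\dots,\nu^i)$ of highest weight $\nu^i$. For $i=M$ we obtain a basis $(f_\nu)$ of $\C[x_{pq}]$ indexed by paths.

By construction, $f_\nu$ lies in the tensor product of the $\nu^i$-isotypic component of $\C[Y_i]$ with the ring of the other variables. By the Cauchy formula, this component is a simple module for the row and column groups together, and its highest weight vector is a product of $\nu^i_1$ minors. So it lies in the span of such products. A minor has degree at most one on a line with direction of rank one. Therefore $f_\nu\in K_F(\lambda)$ for every bounded path $\nu$.

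Now let $\bs\in S_F(\lambda)$. Read $Y_i$ column by column, and in column $q$ write each row $p$ exactly $s_{pq}$ times, in the order of the rows. Let $\mathsf T_i$ be the insertion tableau of this word and $\nu^i$ its shape; see \cite{Ful97} for the facts used here. By Schensted's theorem, $\nu^i_1$ is the largest sum of $\bs$ along a chain in $Y_i$.

Appending a column inserts a weakly increasing word. The shape grows by a horizontal strip, and $(\mathsf T_{i+1},\nu^i)$ determines both $\mathsf T_i$ and the column. Deleting the first row erases the smallest letter from the word. The Sch\"utzenberger involution preserves shapes and turns this into erasing the largest letter, which removes from the tableau the horizontal strip occupied by that letter. So again $(\mathsf T_{i+1},\nu^i)$ determines $\mathsf T_i$. Thus $(\nu^i)$ is a bounded path, and working backwards from $\mathsf T_M=\emptyset$ we recover $\bs$ from it.
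\end{proof}

\section{PBW-graded modules and their bases}

\subsection{Demazure modules}
Here $r$ is arbitrary and $\lambda=\sum_km_k\omega_{d_k}$. Let $v_1,\dots,v_n$ be the standard basis of $\C^n$, and let $e_{pq}\in\lie{gl}_n$ be the matrix unit sending $v_p$ to $v_q$. The $e_{pq}$ with $p>q$ span $\lie n^+$, and we write $\mathbb U$ for the corresponding group. We take
\[
v_{w\lambda}=\bigotimes_kv_{D_k}^{\otimes m_k},\qquad v_D=\bigwedge_{p\in D}v_p,
\]
and regard weights as elements of $\Z^n$.

The $e_{pq}$ with $(p,q)\in R_w$ span an associative algebra $\lie n_w$. The remaining positive root vectors span a subalgebra that kills $v_{w\lambda}$. Hence $V_w(\lambda)=U(\lie n_w).v_{w\lambda}$.

We use the presentation of Demazure modules due to Joseph and Polo \cite[Theorem 3.4]{Jos85}, \cite[Proposition 2.1]{Pol89}. It says that the annihilator of $v_{w\lambda}$ in $U(\lie n^+)$ is the left ideal generated by the elements
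\[
e_{pq}^{k_{pq}+1}\quad(p>q),\qquad\text{where }\ k_{pq}=\sum_{c(p)<k\le c(q)}m_k .
\]
Let $U(\lie n^+)$ act on $\C[\mathbb U]$ by left invariant differential operators. Then the presentation takes the following dual form.

\begin{theorem}\label{thm:joseph}
A function $f\in\C[\mathbb U]$ has the form $u\mapsto\varphi(u.v_{w\lambda})$, with $\varphi\in V_w(\lambda)^*$, if and only if $f(u(1+ze_{pq}))$ has degree at most $k_{pq}$ in $z$, for all $u\in\mathbb U$ and all $p>q$.
\end{theorem}

\subsection{PBW filtration}
Let $U(\lie n^+)_s$ be the span of the products of at most $s$ elements of $\lie n^+$. By the PBW theorem, $U(\lie n^+)_s.v_{w\lambda}=U(\lie n_w)_s.v_{w\lambda}$. The associated graded module is therefore
\[
V_w(\lambda)^a=S(\lie n_w)/I_w(\lambda)
\]
for a homogeneous ideal $I_w(\lambda)$.

We work with its dual, as in \cite{FFL17}. Let $x=(x_{pq})$ be the generic matrix supported on $R_w$, and put $u_x=1+\sum x_{pq}e_{pq}$. The coordinates of $u_x.v_{D_k}$ are
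\[
\Delta_J=\det\,(1+x)[D_k,J],\qquad |J|=d_k .
\]
The map $\varphi\mapsto f(x)=\varphi(u_x.v_{w\lambda})$ identifies $V_w(\lambda)^*$ with the space $H_w(\lambda)\subset\C[x]$ spanned by the products that have $m_k$ factors $\Delta_J$ with $|J|=d_k$, for each $k$.

Write $\ord f$ for the order of vanishing at $x=0$. The form $\varphi$ kills $U(\lie n_w)_{s-1}.v_{w\lambda}$ exactly if $\ord f\ge s$. In that case its values on monomials of degree $s$ are the corresponding derivatives of $f$ at $0$. So if $\gr H_w(\lambda)$ denotes the span of the lowest homogeneous components of the elements of $H_w(\lambda)$, then
\[
\gr H_w(\lambda)=I_w(\lambda)^\perp=(V_w(\lambda)^a)^* .
\]

Let $E_w(\lambda)$ be the span of the products that have, for each $k$, exactly $m_k$ minors of $x[D_k,D_k^c]$ as factors. The empty minor $1$ is allowed. The component of $\Delta_J$ in the lowest possible degree is $\pm\det x[D_k\setminus J,J\setminus D_k]$. Hence
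\begin{equation}\label{eq:EinH}
E_w(\lambda)\subset\gr H_w(\lambda).
\end{equation}

\subsection{PBW-graded bases}
For the rest of this section $r=2$.

\begin{theorem}\label{thm:main}
Let $w\in S_n$ and $\lambda=m_1\omega_{d_1}+m_2\omega_{d_2}$.
\begin{enumerate}
\item The standard exponents of $I_w(\lambda)$ are the elements of $S_w(\lambda)$. In particular $\{e^\bs.v_{w\lambda}\mid\bs\in S_w(\lambda)\}$ is a basis of $V_w(\lambda)^a$.
\item For $0\le t\le n$ and cells $(p_0,q_0)\preceq\dots\preceq(p_{b_t},q_{b_t})$ of $R_w\cap F_t$, form $\per(e_{p_iq_j})$ and set the variables of $F^{11}$ equal to zero. These polynomials are a Gr\"obner basis of $I_w(\lambda)$.
\item $\gr H_w(\lambda)=E_w(\lambda)$.
\end{enumerate}
\end{theorem}

Let $V(\lambda)^a$ be the graded module associated with the filtration $U(\lie{sl}_n)_s.v_{w\lambda}$ of $V(\lambda)$. Up to the twist by $w$, this is the usual PBW-graded module.

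\begin{corollary}
For $\lambda,\mu\in\Z_{\ge0}\omega_{d_1}+\Z_{\ge0}\omega_{d_2}$, the maps $V_w(\lambda)^a\to V(\lambda)^a$ and $V_w(\lambda+\mu)^a\to V_w(\lambda)^a\otimes V_w(\mu)^a$ are injective.
\end{corollary}
\begin{proof}
Describe $(V(\lambda)^a)^*$ as above, using all variables $x_{pq}$ with $c(p)<c(q)$. It contains the products of minors, and the dual of the first map sets the variables outside $R_w$ equal to zero. The dual of the second map is multiplication. Both duals are surjective by Theorem~\ref{thm:main}(3).
\end{proof}

\subsection{Proof of the spanning property}

\begin{lemma}\label{lem:straight}
The polynomials in Theorem~\ref{thm:main}(2) lie in $I_w(\lambda)$.
\end{lemma}
\begin{proof}
Put $b=b_t$ and $v=v_{w\lambda}$. We first check that every cell $(p_i,q_j)$ lies in $R_w\cup F^{11}$.
\begin{itemize}
\item For the colours $(0,2)$ we have $p_i>t\ge q_j$.
\item For the colours $(0,1)$, the cell $(p_0,q_0)$ has the same colours, and $p_i\ge p_0>q_0\ge q_j$.
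\item For the colours $(1,2)$, the cell $(p_b,q_b)$ has the same colours, and $p_i\ge p_b>q_b\ge q_j$.
\end{itemize}

The $e_{p_iq_j}$ span a Lie subalgebra $\lie m\subset\lie{gl}_n$. By what we just checked, $\lie m=(\lie m\cap\lie n_w)\oplus\lie m^{11}$, where $\lie m^{11}$ is spanned by the cells in $F^{11}$. The subalgebra $\lie m^{11}$ preserves the line $\C v$, so
\[
U(\lie m)_s.v\subset U(\lie n_w)_s.v\qquad\text{for all }s.
\]

Let $\phi=\sum\xi_p\eta_qe_{pq}\in\lie m$ have rank one and trace $\tau$, and write $\phi=\bar\phi+\phi^{11}$ accordingly. On an exterior power of $\C^n$, $\phi$ acts as a contraction followed by a wedge product, so $\phi^2=\tau\phi$ there. If $t=0$ then $\phi$ kills $v_{D_2}$, and if $t=n$ then it kills $v_{D_1}$. In all cases it acts on at most $b$ tensor factors of $v$. Thus
\[
\phi(\phi-\tau)\cdots(\phi-b\tau).v=0 ,
\]
and so $\phi^{b+1}.v\in U(\lie m)_b.v$. Commuting the factors $\phi^{11}$ to the right shows that $\bar\phi^{\,b+1}.v\in U(\lie m)_b.v\subset U(\lie n_w)_b.v$. This means $\bar\phi^{\,b+1}\in I_w(\lambda)$. Now apply Lemma~\ref{lem:per}.
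\end{proof}

By Lemmas~\ref{lem:per} and \ref{lem:straight}, all standard exponents of $I_w(\lambda)$ lie in $S_w(\lambda)$. In particular
\begin{equation}\label{eq:upper}
\dim V_w(\lambda)^a\le|S_w(\lambda)|.
\end{equation}

\subsection{Proof of linear independence}\label{sec:indep}
We form a new totally ordered coloured set. Keep the elements of colours $0$ and $2$ in their order. Replace the elements of colour $1$ by two copies, one placed below everything else and one placed above everything else. Both copies get the colour $1$. This defines a permutation $\tw$, sets $\tilde D_1\subset\tilde D_2$ and a weight $\tilde\lambda$ with the same coefficients $m_1,m_2$, for a larger special linear Lie algebra. Identify the columns of colour $1$ with the lower copy, and the rows of colour $1$ with the upper copy. Then
\[
R_{\tw}=F\setminus F^{11}.
\]

\begin{lemma}\label{lem:double}
If $f\in K_F(\lambda)$ does not involve the variables of $F^{11}$, then $f\in E_{\tw}(\tilde\lambda)$.
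\end{lemma}
\begin{proof}
Let $\mathcal V_k$ be the span of the $v_p$ with $p\in\tilde D_k$. No element is both a row and a column of $R_{\tw}$. Hence $u_xu_y=u_{x+y}$, and $u_x\mathcal V_k$ is the graph of the matrix $x[\tilde D_k,\tilde D_k^c]$. The $\Delta_J$ are therefore the minors of this matrix up to sign, and $H_{\tw}(\tilde\lambda)=E_{\tw}(\tilde\lambda)$.

Every $u\in\mathbb U$ factors uniquely as $u_xu'$, where $u'$ stabilizes $\mathcal V_1$ and $\mathcal V_2$, and hence fixes $v_{\tw\tilde\lambda}$. Put $f(u)=f(x)$. We check the conditions of Theorem~\ref{thm:joseph}. If $(p,q)\notin R_{\tw}$, then $f(u(1+ze_{pq}))$ is constant in $z$.

Let $(p,q)\in R_{\tw}$ and $\phi=u'e_{pq}u'^{-1}$. This element has rank one, and its coefficients are supported on the rows $\ge p$ and the columns $\le q$. The vectors $v_{q'}$ with $q'\le q$ are fixed by $1+z\phi$. So those among them with $q'\in\tilde D_k$ lie in $(1+z\phi)\mathcal V_k$, and this space is the graph of $z\phi[\tilde D_k,\tilde D_k^c]$. If $\bar\phi$ denotes the part of $\phi$ supported on $R_{\tw}$, it follows that $(1+z\phi)\mathcal V_k=u_{z\bar\phi}\mathcal V_k$. Consequently
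\[
f(u(1+ze_{pq}))=f(x+z\bar\phi).
\]

The submatrix of $\phi$ on the rows and columns of $F$ has rank at most one, and it agrees with $\bar\phi$ outside $F^{11}$. If $(p,q)$ has the colours $(0,1)$, $(0,2)$ or $(1,2)$, then this submatrix is supported on $F_t$ with $t=0$, $t=q$ or $t=n$, respectively. In each case $b_t=k_{pq}$. Since $f\in K_F(\lambda)$ does not depend on $F^{11}$, the degree in $z$ is at most $k_{pq}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bs\in S_w(\lambda)$. By Proposition~\ref{prop:ferrers} there is a homogeneous $f\in K_F(\lambda)$ with smallest monomial $x^\bs$. A monomial of the same degree that involves $F^{11}$ is smaller than $x^\bs$, so no such monomial occurs in $f$. By Lemma~\ref{lem:double}, $f\in E_{\tw}(\tilde\lambda)$.

Now set the variables outside $R_w$ equal to zero. This maps $E_{\tw}(\tilde\lambda)$ to $E_w(\lambda)$, and the image of $f$ still has smallest monomial $x^\bs$. Together with \eqref{eq:EinH} and \eqref{eq:upper} we get
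\[
|S_w(\lambda)|\le\dim E_w(\lambda)\le\dim V_w(\lambda)^a\le|S_w(\lambda)| .
\]
Equality holds throughout, which gives (1) and (3). Every monomial with exponent outside $S_w(\lambda)$ is divisible by the largest monomial of one of the permanents, which gives (2).
\end{proof}

\section{Three fundamental weights}\label{sec:three}

\subsection{The counterexample}
Let $n=90$ and $(d_1,d_2,d_3)=(16,61,77)$, and let $w$ have the colour word
\[
(01)^{16}\,(12)^{16}\,(13)^{13}.
\]
We name the numbers $90,\dots,1$ as follows:
\[
\rho_1>\gamma_1>\dots>\rho_{16}>\gamma_{16}>\pi_1>\alpha_1>\dots>\pi_{16}>\alpha_{16}>\sigma_1>\beta_1>\dots>\sigma_{13}>\beta_{13}.
\]
A letter without index denotes the corresponding set. Thus $\rho$ has colour $0$, the sets $\gamma,\pi,\sigma$ have colour $1$, $\alpha$ has colour $2$, and $\beta$ has colour $3$.

Fix $\lambda=m_1\omega_{16}+m_2\omega_{61}+m_3\omega_{77}$ with $m_1,m_2,m_3>0$. Let $\Sigma$ be the set of triples $(m,\mu,d)$ such that $V_w(m\lambda)^a$ has a non-zero component of weight $\mu\in\Z^{90}$ and degree $d$. Assign to $\Delta_J$ the indicator vector of $J$ as its weight. Then $(m,\mu,d)\in\Sigma$ exactly if $H_w(m\lambda)$ contains an element of weight $\mu$ and order $d$. So $\Sigma$ is a monoid.

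\begin{theorem}\label{thm:three}
The monoid $\Sigma$ is not finitely generated.
\end{theorem}

\begin{corollary}\label{cor:three}
No rational polytope $\cC$ has the property that the lattice points of $m\cC$ index a monomial basis of $V_w(m\lambda)^a$ for all $m\ge1$. The algebra $\bigoplus_m\gr H_w(m\lambda)$ is not finitely generated.
\end{corollary}
\begin{proof}
Given such a polytope, $\Sigma$ would be a linear image of the monoid of lattice points in the cone over $\cC$. This monoid is finitely generated by Gordan's lemma. Given finitely many generators of the algebra, we may take them homogeneous, and their degrees would generate $\Sigma$.
\end{proof}

If we regard $w$ as an element of a larger symmetric group, then adding weights $\omega_k$ with $k\ge90$ only twists $V_w(\lambda)$ by a character. So counterexamples exist for every number $r\ge3$ of fundamental weights.

\subsection{A face of the weight polytope}
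Put $x'=1-(1+x)^{-1}=x-x^2+x^3$. This matrix is again supported on $R_w$. We need the following blocks:
\begin{gather*}
T_1=x[\rho,\gamma],\qquad A=x[\rho,\alpha],\qquad B=x[\rho,\beta],\\
T_2=x'[\pi,\alpha],\quad T_3=x'[\sigma,\beta],\quad G=x'[\pi,\beta],\quad A'=x'[\rho,\alpha],\quad B'=x'[\rho,\beta].
\end{gather*}
The matrices $T_i$ are upper triangular, and $x'[\sigma,\alpha]=0$.

Let $S=\gamma\cup\alpha\cup\beta$, a set of $45$ elements. The weights of $H_w(m\lambda)$ satisfy
\begin{equation}\label{eq:face}
\sum_{p\in S}\mu_p\le m(16m_1+45m_2+45m_3).
\end{equation}
Let $\mathcal F_m$ be the sum of the weight spaces for which equality holds. It is spanned by products of those $\Delta_J$ with $J\subset S$ (for $|J|=16$) or $J\supset S$ (for $|J|=61,77$). By Jacobi's identity, $\Delta_J=\pm\det\,(1+x)^{-1}[J^c,D_k^c]$. So these $\Delta_J$ are, up to sign, the maximal minors of
\[
\begin{pmatrix}T_1&A&B\end{pmatrix},\qquad
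\begin{pmatrix}A'&B'\\T_2&G\\0&T_3\end{pmatrix},\qquad
\begin{pmatrix}B'\\G\\T_3\end{pmatrix}.
\]
Divide them by $\det T_1$, by $\det T_2\det T_3$ and by $\det T_3$, respectively. They become the minors of all sizes of
\[
\begin{pmatrix}\bar A&\bar B\end{pmatrix},\qquad
\begin{pmatrix}Q&P-QN\end{pmatrix},\qquad
\begin{pmatrix}P\\N\end{pmatrix},
\]
where
\begin{equation}\label{eq:chart}
\bar A=T_1^{-1}A,\quad\bar B=T_1^{-1}B,\quad Q=A'T_2^{-1},\quad P=B'T_3^{-1},\quad N=GT_3^{-1}.
\end{equation}

Let $\cP$ be the polynomial ring in the entries of the five matrices \eqref{eq:chart}. Put
\[
\theta=(\det T_1)^{m_1}(\det T_2)^{m_2}(\det T_3)^{m_2+m_3},\qquad\delta=16m_1+29m_2+13m_3 .
\]
Then $\mathcal F_m=\theta^m\cP_m$, for an increasing sequence of subspaces $\cP_m$ with union $\cP$. Moreover, the weight $\mu_{\sigma_j}$ of $\theta^mh$ equals the degree $\deg_jh$ of $h$ in the $j$-th columns of $P$ and $N$ taken together.

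Let $Z\subset\operatorname{Spec}\cP$ be the closure of the set on which
\[
Q=T_1\bar AT_2^{-1},\qquad P=T_1\bar BT_3^{-1}
\]
for some invertible upper triangular $T_1,T_2,T_3$. It is irreducible. We write $\ord_Zh$ for the order of $h$ at a general point of $Z$. The order at any point of $Z$ is at least this number.

\begin{lemma}\label{lem:order}
The entries of the matrices \eqref{eq:chart} are algebraically independent, and for $0\ne h\in\cP_m$ we have $\ord(\theta^mh)=m\delta+\ord_Zh$.
\end{lemma}
\begin{proof}
The lowest components of the non-zero entries of $T_1,T_2,T_3,G,A,B$ are distinct variables. The lowest component of the matrix $(A-A'\ \ B-B')$ is
\[
x^2[\rho,\alpha\cup\beta]=T_1\cdot x[\gamma,\alpha\cup\beta]+(\text{terms not involving }x[\gamma,\alpha\cup\beta]).
\]
Here $x[\gamma,\alpha\cup\beta]$ is a full matrix of further variables, and $T_1$ is generically invertible. So all these lowest components are algebraically independent, and hence so are the non-zero entries of the eight blocks. It follows that the order of a polynomial in the eight blocks is its lowest weighted degree, where the entries of $A-A'$ and $B-B'$ have weight two and those of $T_1,T_2,T_3,G,A,B$ have weight one.

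The polynomial $\theta^mh$ is homogeneous of degree $m\delta$ in the eight blocks. So its order is $m\delta$ plus its order along the linear subspace $\{A=A',B=B'\}$. Where the $T_i$ are invertible, they form a coordinate system together with the matrices \eqref{eq:chart}. In these coordinates the map to $\operatorname{Spec}\cP$ is a projection, so it preserves orders of vanishing at points. It maps the subspace onto a dense subset of $Z$.
\end{proof}

\subsection{Sixteen points}
Let $\Gamma$ be the set of pairs $(s,t)$ for which there is a non-zero $h\in\cP$, homogeneous for every $\deg_j$, with
\begin{equation}\label{eq:gamma}
\deg_1h=s,\qquad\deg_{13}h=t,\qquad\deg_jh=0\quad(1<j<13),\qquad\ord_Zh\ge t .
\end{equation}

Nagata \cite{Nag59} proved that a plane curve of degree $t$, with multiplicity at least $k>0$ at each of $16$ generic points, satisfies $t>4k$. Suppose instead that the multiplicities are $k_1,\dots,k_{16}$. By genericity, there is a curve of degree $t$ for each cyclic shift of these multiplicities. Nagata's theorem, applied to the union of the sixteen curves, gives
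\begin{equation}\label{eq:nagata}
k_1+\dots+k_{16}<4t .
\end{equation}

\begin{proposition}\label{prop:gamma}
If $(s,t)\in\Gamma$ and $t>0$, then $s>11t$. On the other hand, $(44k+15,4k+1)\in\Gamma$ for all $k\ge1$.
\end{proposition}
\begin{proof}
By the Bruhat decomposition, a general $16\times16$ matrix $M$ can be written uniquely as $u(M)\,\dot w_0\,b$. Here $u(M)$ is upper unitriangular and depends rationally on $M$, $\dot w_0$ is the antidiagonal permutation matrix, and $b$ is upper triangular. Let $\bar A$ and $Q$ be general. The equation $Q=T_1\bar AT_2^{-1}$ can be solved for $T_2$ exactly if $T_1=u(Q)\,\tau\,u(\bar A)^{-1}$ with $\tau$ diagonal and invertible. Put $W=u(\bar A)^{-1}\bar B$. The second equation of $Z$ then reads
\[
u(Q)^{-1}P=\tau\,W\,T_3^{-1}.
\]

Let $\xi$ and $\eta$ be the first and the last column of $u(Q)^{-1}P$, and put $z_i=\eta_i/\xi_i$. Divide each row of the $16\times13$ matrix $W$ by its first entry, and let $\Lambda\subset\C^{16}$ be the column space of the result. The first column of $T_3^{-1}$ is a multiple of the first unit vector, while its last column is general. So, over a general point $(\bar A,\bar B,Q,N)$, the pairs $(\xi,z)$ coming from $Z$ form a dense subset of $\C^{16}\times\Lambda$.

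The unit vectors of $\C^{16}$ define sixteen points $y_1,\dots,y_{16}$ in the plane $\mathbb P(\C^{16}/\Lambda)$. They are generic if $W$ is. A form $\Psi(z)$ of degree $t$ on $\C^{16}/\Lambda$ has multiplicity $t-\deg_{z_i}\Psi$ at $y_i$.

Let $h$ satisfy \eqref{eq:gamma} with $t>0$. Specialize $(\bar A,\bar B,Q,N)$ to a very general point. Then $h$ becomes a non-zero polynomial, of degree at most $s$ in $\xi$ and at most $t$ in $\eta$. Substituting $\eta_i=\xi_iz_i$, we write it as $\sum_\kappa\xi^\kappa\Psi_\kappa(z)$. For every non-zero term we have
\[
\textstyle\sum_i\kappa_i\le s+t,\qquad\deg\Psi_\kappa\le t,\qquad\deg_{z_i}\Psi_\kappa\le\kappa_i .
\]
For all $\xi$ the sum vanishes to order at least $t$ along $\Lambda$, and hence so does each $\Psi_\kappa$. A polynomial of degree at most $t$ with this property is homogeneous of degree $t$ and invariant under translation by $\Lambda$. So a non-zero $\Psi_\kappa$ defines a plane curve of degree $t$ with multiplicity at least $t-\kappa_i$ at $y_i$. By \eqref{eq:nagata}, $16t-(s+t)<4t$, that is, $s>11t$.

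For the second claim let $t=4k+1$. Since
\[
\binom{4k+3}{2}-16\binom{k+1}{2}=2k+3>0,
\]
there is a non-zero form $\Psi$ of degree $t$, defined over the field $\C(W)$, with multiplicity at least $k$ at every $y_i$. Then $\deg_{z_i}\Psi\le3k+1$. Therefore $(\xi_1\cdots\xi_{16})^{3k+1}\Psi(z)$ is a polynomial, of degree $44k+15$ in $\xi$ and of degree $t$ in $\eta$. Multiplying by a common denominator in $\C[\bar A,\bar B,Q]$ gives an element $h\in\cP$. Now $\Psi$ is a form of degree $t$ in three linear functions of $z$ that vanish on $Z$. All coefficients are regular at a general point of $Z$, because $Z$ dominates the space of triples $(\bar A,\bar B,Q)$. Hence $\ord_Zh\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\Sigma'$ consist of the $(m,\mu,d)\in\Sigma$ for which equality holds in \eqref{eq:face} and
\[
\mu_{\sigma_j}=0\quad(1<j<13),\qquad d\ge m\delta+\mu_{\sigma_{13}} .
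\]
We claim that the map $(m,\mu,d)\mapsto(\mu_{\sigma_1},\mu_{\sigma_{13}})$ sends $\Sigma'$ onto $\Gamma$. The image lies in $\Gamma$ by Lemma~\ref{lem:order}. Conversely, let $h$ satisfy \eqref{eq:gamma}. Then $\theta^mh\in\mathcal F_m$ for large $m$. Any non-zero weight component of this element has order at least $m\delta+t$, so it gives a preimage of $(s,t)$.

Suppose that $\Sigma$ is finitely generated. The submonoid $\Sigma'$ is cut out by finitely many integral linear equations and inequalities. So it is finitely generated by Gordan's lemma, and so is $\Gamma\subset\Z_{\ge0}^2$. The infimum of $s/t$ over the elements of $\Gamma$ with $t>0$ is then attained at a generator. By Proposition~\ref{prop:gamma}, this infimum is $11$ and is not attained. This is a contradiction.
\end{proof}

\section{Degenerations}

\subsection{Two-step Schubert varieties}
The Schubert variety $X_w\subset\mathbb P(V_w(\lambda))$ has the homogeneous coordinate ring $\bigoplus_mH_w(m\lambda)$. Its PBW degeneration is
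\[
X_w^a=\overline{\exp(\lie n_w^a).[v_{w\lambda}]}\subset\mathbb P(V_w(\lambda)^a),
\]
where $\lie n_w^a$ is the space $\lie n_w$ with the zero bracket. The coordinate ring of $X_w^a$ is the subalgebra of
\[
\mathcal A=\bigoplus_{m\ge0}\gr H_w(m\lambda)
\]
generated by the component $m=1$.

Following \cite{FFL17}, we call $V_w(\lambda)$ \emph{favourable} if two conditions hold for a homogeneous monomial order. First, the standard exponents of $I_w(\lambda)$ are the lattice points of a polytope. Second, for every $m$, their $m$-fold Minkowski sum has $\dim V_w(m\lambda)$ elements.

\begin{theorem}
Let $w\in S_n$ and $0\ne\lambda=m_1\omega_{d_1}+m_2\omega_{d_2}$.
\begin{enumerate}
\item $X_w^a$ is a flat degeneration of $X_w$, and the toric variety of $\cC_w(\lambda)$ is a flat degeneration of $X_w^a$.
\item $X_w^a$ is projectively normal and arithmetically Cohen--Macaulay.
\item $V_w(k\lambda)$ is favourable for some $k\ge1$.
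\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}(3), $\mathcal A$ is generated in degree one, so it is the coordinate ring of $X_w^a$. It is also the graded ring associated with a filtration of the coordinate ring of $X_w$. The Rees algebra of this filtration gives the first degeneration.

We have $\cC_w(m\lambda)=m\,\cC_w(\lambda)$. By Theorem~\ref{thm:main}(1) and \eqref{eq:dual}, the smallest monomials of the homogeneous elements of $\mathcal A$ span the algebra of lattice points in the cone over $\cC_w(\lambda)$. This algebra is finitely generated and normal, and hence Cohen--Macaulay \cite{Hoc72}. An algebra with a finitely generated initial algebra degenerates flatly to it, and inherits both properties from it \cite{CHV96}. This proves (1) and (2).

For (3), choose $k$ such that $k\,\cC_w(\lambda)$ is a normal lattice polytope. This is possible for any rational polytope.
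\end{proof}

\subsection{Three-step Schubert varieties}

\begin{corollary}
Let $w$ and $\lambda$ be as in Section~\ref{sec:three}. Then $V_w(\lambda)$ is not favourable, and $X_w^a$ and $X_w$ have different Hilbert polynomials.
\end{corollary}
\begin{proof}
Suppose that $V_w(\lambda)$ is favourable. By \eqref{eq:dual}, the products of $m$ elements of $\gr H_w(\lambda)$ have $\dim V_w(m\lambda)$ different smallest monomials. So $\mathcal A$ is generated in degree one. Suppose instead that the Hilbert polynomials agree. Then the subalgebra generated in degree one has finite codimension in $\mathcal A$. In either case $\mathcal A$ is finitely generated, which contradicts Corollary~\ref{cor:three}.
\end{proof}

\end{document}
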